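\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\H{{\mathbb H}}

\begin{document}

\title{A short proof of Dessai's theorem on positively curved $8$-dimensional manifolds with symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of Dessai's theorem that a closed simply connected $8$-manifold of positive sectional curvature and symmetry rank at least two has Euler characteristic $2$, $3$ or $5$. Given the standard theorems of Berger, Frankel, Wilking and Hsiang--Kleiner, the proof is an elementary count of the fixed points of a group of order four. It needs no index theory, no Smith theory and no classification of manifolds of dimension above four.
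\end{abstract}

\section{Introduction}

This paper is about the Euler characteristic of positively curved $8$-manifolds on which a two-dimensional torus acts by isometries. Manifolds are closed unless we say otherwise, and positive curvature means positive sectional curvature. The symmetry rank is the largest dimension of a torus that acts effectively and isometrically.

Let $M$ be a simply connected positively curved $8$-manifold. If its symmetry rank is at least four, then $M$ is diffeomorphic to $S^8$ or $\C P^4$ by Grove and Searle \cite{GrSe}. If it is at least three, then $M$ is homeomorphic to $S^8$, $\H P^2$ or $\C P^4$ by Fang and Rong \cite{FaRo}. For rank two Dessai determined the Euler characteristic. Our purpose is to give a simpler proof of his result.

\begin{theorem}[{\cite[Theorem 1.1]{De}}]\label{main}
A simply connected positively curved $8$-manifold $M$ of symmetry rank at least two has $\chi(M)\in\{2,3,5\}$.
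\end{theorem}

Dessai's is the only complete proof we know of. Amann and Kennard \cite[Lemma 4.1]{AmKe} reproved and generalized one of its cases, that of an involution with a fixed component of codimension two. The recent positivity theorem of Nienhaus and Wulle \cite{NiWu} assumes rank three.

We keep Dessai's starting point, which is to study the three involutions of the torus using the theorems of Frankel, Wilking and Hsiang--Kleiner. From there his proof sorts the common fixed components into six types. It treats involutions with fixed sets of dimension $6$, $2$, $0$ and $4$ in turn, and it relies on a separate theorem for the bound $\chi(M)\geq 2$. It also calls on the fixed point formula for the equivariant signature, Hirzebruch's self-intersection formula, the Grove--Searle classification, and the theory of actions on cohomology spheres and projective spaces.

None of this further machinery is needed. We replace it by two facts whose proofs take a few lines each: an involution cannot have a finite odd number of fixed points, and no subgroup of the torus has a circle or a projective plane as a fixed component. Two cases remain. If an involution fixes a $6$-manifold, one relative homology group bounds $b_2(M)$. Otherwise the common fixed set of the involutions consists of points and $2$-spheres, and a direct count gives the upper bound and the lower bound and excludes the value $4$.

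Several ingredients come from earlier work. The Betti number computation in Lemma \ref{six} is the one in \cite{De}, which follows \cite{Wi}. Adding the dimension formula (\ref{dim}) at two fixed points before applying Frankel's theorem is the idea of the containment lemma in \cite{AmKe}. The second part of Wilking's theorem is used to bound $b_2$ in both \cite{De} and \cite{AmKe}, there with a case distinction. Lemma \ref{parity} is due to Conner and Floyd \cite{CoFl}. For circle actions on $4$-manifolds an orientability statement close to Lemma \ref{sphere} is in \cite[Section 2]{JaMu}.

Section \ref{tools} states the quoted theorems and proves the two facts above. Section \ref{euler} proves Theorem \ref{main}. Section \ref{elliptic} is a supplement, not needed for Theorem \ref{main}. It shortens the longest step in Dessai's application to rationally elliptic manifolds.

\section{Tools from geometry and topology}\label{tools}

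Let a torus $T$ act isometrically on a manifold $W$, and let $H\subset T$ be a subgroup. The components of the fixed set $W^H$ are $T$-invariant totally geodesic submanifolds. If $W$ is orientable, then the components of $W^g$ have even codimension for every $g\in T$, because $g$ preserves the orientation. The components of $W^T$ are then orientable, because their normal bundles are complex.

We have $\chi(W)=\chi(W^T)$, see \cite[Ch.~II, Theorem 5.5]{Ko}. Applying this also to $W^H$ gives
\begin{equation}\label{chi}
\chi(W)=\chi(W^H)\qquad\text{for every subgroup } H\subset T.
\end{equation}

Apart from Gauss--Bonnet, positive curvature enters through the following four theorems.

\medskip\noindent
{\bf Fixed point theorem (Berger, see \cite[Ch.~II, Corollary 5.7]{Ko}):} An isometric torus action on a positively curved manifold of even dimension has a fixed point.

\medskip\noindent
{\bf Intersection theorem (Frankel \cite{Fr}):} In a connected positively curved $n$-manifold, two connected totally geodesic submanifolds meet if their dimensions add up to at least $n$.

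\medskip\noindent
{\bf Connectivity theorem (Wilking \cite[Theorem 2.1]{Wi}):} Let $N$ and $Y$ be connected totally geodesic submanifolds, of codimensions $k$ and $l$, in a connected positively curved $n$-manifold $M$.
\begin{enumerate}
\item The inclusion $N\hookrightarrow M$ is $(n-2k+1)$-connected.
\item If $k\leq l$ and $k+l\leq n$, the inclusion $N\cap Y\hookrightarrow Y$ is $(n-k-l)$-connected.
\end{enumerate}
Recall that if $A\hookrightarrow Y$ is $r$-connected, then $H_i(Y,A)=0$ for $i\leq r$.

\medskip\noindent
{\bf Four-manifold theorem (Hsiang--Kleiner \cite{HsKl}):} A connected orientable positively curved $4$-manifold $F$ with a non-zero Killing field has $\chi(F)\leq 3$.

\medskip
If $F$ is not orientable, the orientation cover shows that $\chi(F)\leq 1$. So the bound $\chi(F)\leq 3$ holds in either case.

We now prove the two elementary facts.

\begin{lemma}\label{parity}
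If a smooth involution of a manifold of dimension $n\geq 2$ has finitely many fixed points, then their number is even.
\end{lemma}

\begin{proof}
Remove a small invariant open ball around each fixed point and divide by the involution. The result is a compact manifold $Q$ whose boundary has one copy of $\R P^{n-1}$ for each fixed point. Let $c\in H^1(Q;\Z/2)$ classify the double cover. Then $c^{n-1}$ takes the value $1$ on each boundary component, and the value $0$ on the null-homologous cycle $\partial Q$.
\end{proof}

\begin{lemma}\label{sphere}
Let a two-dimensional torus $T$ act isometrically on an orientable positively curved manifold $M$ of even dimension, and let $H\subset T$ be any subgroup. Then every component $X$ of $M^H$ of dimension one or two is a $2$-sphere.
\end{lemma}

\begin{proof}
Suppose that $X$ is a circle. Then $T$ acts on it by rotations, so its points share an isotropy group $K\supset H$ of positive dimension, and $X$ is a component of $M^K$. The group $K$ is either $T$ or isomorphic to $S^1\times\Z/k$, so it is topologically generated by one element $g$. Thus $M^g=M^K$ has a component of odd codimension, which is impossible.

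Hence $X$ is a positively curved surface, and we must exclude $X=\R P^2$. In that case $X$ is not a component of $M^T$, being non-orientable. So $T$ acts non-trivially on $X$, and some $t\in T$ acts on $X$ as a non-trivial involution. By (\ref{chi}) we have $\chi(X^t)=1$. By Lemma \ref{parity} the set $X^t$ is therefore not finite, so one of its components is a circle. This circle is a fixed component of the group generated by $H$ and $t$, contrary to the first paragraph.
\end{proof}

\section{Euler characteristic}\label{euler}

Let $M$ be as in Theorem \ref{main}, and let $T$ be a two-dimensional torus acting effectively and isometrically on $M$. Let $G=\{1,\sigma_1,\sigma_2,\sigma_3\}$ be the subgroup $\Z/2\times\Z/2$ of $T$.

For $x\in M^G$ let $d_i(x)\in\{0,2,4,6\}$ be the dimension of $M^{\sigma_i}$ at $x$, and let $d_0(x)$ be the dimension of $M^G$ at $x$. Of the four characters of $G$, the trivial one equals $1$ on all three involutions, and each of the others equals $1$ on exactly one of them. Decomposing $T_xM$ under $G$ therefore gives
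\begin{equation}\label{dim}
d_1(x)+d_2(x)+d_3(x)=8+2\,d_0(x).
\end{equation}

\begin{lemma}\label{six}
If some $M^{\sigma_i}$ has a component $N$ of dimension $6$, then $\chi(M)\in\{2,5\}$.
\end{lemma}

\begin{proof}
Say $i=1$, and put $b=b_2(M)$. The inclusion $N\hookrightarrow M$ is $5$-connected, so $N$ is simply connected. Together with Poincar\'e duality this gives
\[
b_4(M)=b_4(N)=b_2(N)=b,\qquad b_3(N)=b_3(M)=b_5(M)\leq b_5(N)=0.
\]
Hence $\chi(M)=2+3b$ and $\chi(N)=2+2b$. By the intersection theorem the other components of $M^{\sigma_1}$ are points, and by (\ref{chi}) there are $b$ of them. It remains to show that there is at most one.

Suppose that $p\neq q$ are two such points. Both are fixed by $T$. At both we have $d_0=d_1=0$, and so $d_2+d_3=8$ by (\ref{dim}). After exchanging $\sigma_2$ and $\sigma_3$ if necessary, $d_2(p)+d_2(q)\geq 8$. By the intersection theorem $p$ and $q$ then lie in the same component $Y$ of $M^{\sigma_2}$, and $m=\dim Y$ is $4$ or $6$.

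Put $A=N\cap Y$. The set $Y^{\sigma_1}$ consists of $A$ and at least two further isolated points, so (\ref{chi}) gives
\[
\chi(Y)-\chi(A)\geq 2.
\]
On the other hand, $A$ is a union of components of $N^{\sigma_2}$. These have even dimension because $N$ is orientable. As $A\neq Y$, we get $\dim A\leq m-2$, and hence $H_m(Y,A;\Z/2)\cong H_m(Y;\Z/2)=\Z/2$. The inclusion $A\hookrightarrow Y$ is $(m-2)$-connected by the second part of the connectivity theorem. Since $m$ is even, it follows that
\[
\chi(Y)-\chi(A)=1-\dim H_{m-1}(Y,A;\Z/2)\leq 1,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{four}
If no $M^{\sigma_i}$ has a component of dimension $6$, then $\chi(M)\in\{2,3,5\}$.
\end{lemma}

\begin{proof}
By the intersection theorem $M^{\sigma_i}$ has at most one component of dimension $4$. Call it $F_i$, and put $F_i=\emptyset$ if there is none.

Each $d_i$ with $i\geq 1$ is now $0$, $2$ or $4$. So (\ref{dim}) shows that every $x\in M^G$ lies in some $F_i$ and has $d_0(x)\leq 2$, with equality exactly when $x$ lies in all three $F_i$. By Lemma \ref{sphere}, $M^G$ therefore consists of $s\geq 0$ two-spheres, each contained in all three $F_i$, and a finite set $P$ of isolated points. The sets $P_i=P\cap F_i$ satisfy
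\[
P_1\cup P_2\cup P_3=P,\qquad P_1\cap P_2\cap P_3=\emptyset .
\]
Since $\dim M^G\leq 2$, the torus acts non-trivially on each non-empty $F_i$. Thus (\ref{chi}) and the four-manifold theorem give
\begin{equation}\label{count}
\chi(M)=2s+|P|,\qquad \chi(F_i)=2s+|P_i|\leq 3 .
\end{equation}
In particular $s$ is $0$ or $1$.

\smallskip
{\em The case $s=0$.} Here $P=M^G$, which is non-empty by the fixed point theorem. For $j\neq i$ the set $P_i$ is the fixed set of $\sigma_j$ on $F_i$. By Lemma \ref{parity} and (\ref{count}), each $P_i$ has $0$ or $2$ elements. Any two non-empty ones meet, because $P_i\cap P_j=F_i\cap F_j$ and the intersection theorem applies. A union of at most three pairwise intersecting two-element sets, with no point lying in three of them, has at most three elements. Hence $\chi(M)=|P|\in\{2,3\}$.

\smallskip
{\em The case $s=1$.} Here $|P_i|\leq 1$, so $|P|\leq 3$ and $\chi(M)=2+|P|$. We only have to exclude $|P|=2$. Suppose that $P=\{p,q\}$, and fix $i\in\{1,2,3\}$.

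If $d_i(p)=2$, the component $S$ of $M^{\sigma_i}$ through $p$ is a $2$-sphere by Lemma \ref{sphere}. It is disjoint from $F_i$, so $S^G\subset P$. Since $\chi(S^G)=2$, it contains $q$, and $d_i(q)=2$. The same holds with $p$ and $q$ exchanged. Moreover $d_i(p)$ and $d_i(q)$ are not both $4$, since $|P_i|\leq 1$. Therefore
\[
d_i(p)+d_i(q)\leq 4 \qquad\text{for } i=1,2,3.
\]
But by (\ref{dim}) the three left-hand sides add up to $16$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
One of Lemmas \ref{six} and \ref{four} applies.
\end{proof}

\section{Rationally elliptic manifolds}\label{elliptic}

From Theorem \ref{main} Dessai derives a classification of the rationally elliptic $M$, see \cite[Theorem 1.2]{De}. Only one step of that derivation uses the details of the proof rather than the statement. It determines the integral cohomology ring when $\chi(M)=5$, by an argument due to Masuda \cite[Section 4]{De}. We give a shorter proof of this step. Comparing the equivariant Poincar\'e duals of the $F_i$ is Masuda's idea. What we add is to integrate them over the common sphere and then to use positive curvature once more.

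\begin{proposition}
Let $M$ be as in Theorem \ref{main}. If $H^*(M;\Z)$ and $H^*(\C P^4;\Z)$ are isomorphic as graded groups, then they are isomorphic as rings.
\end{proposition}

\begin{proof}
We use integer coefficients. Let $x$ generate $H^2(M)$. By Poincar\'e duality it suffices to show that $x^2$ generates $H^4(M)$.

Suppose first that some element of $T$ has a fixed component $N$ of dimension $6$. Multiplication by the Poincar\'e dual of $N$ is the composition
\[
H^2(M)\to H^2(N)\cong H_4(N)\to H_4(M)\cong H^4(M).
\]
This is an isomorphism because $N\hookrightarrow M$ is $5$-connected, and the claim follows.

Now assume that there is no such element. As $\chi(M)=5$, the proof of Lemma \ref{four} shows that $M^G$ consists of a sphere $X$ and three points, one in each $F_i$. Thus $F_i\cap F_j=X$ for $i\neq j$, and $\chi(F_i)=3$. So $F_i$ is orientable, hence simply connected by Synge's theorem \cite{Sy}, and $H_2(F_i)\cong\Z$. Orient $F_i$ so that its signature is $1$.

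For an involution of an oriented $4$-manifold that is homotopic to the identity, the signature equals the self-intersection number of the fixed set \cite[Proposition 6.15]{AtSi}. Hence $X\cdot X=1$ in $F_i$, and $X$ generates $H_2(F_i)$. Orient $X$. Its normal bundle $L_i$ in $F_i$ is then oriented and has Euler number $1$. Orient $M$ by $TM|_X=TX\oplus L_1\oplus L_2\oplus L_3$.

For $\{i,j,k\}=\{1,2,3\}$ the manifolds $F_i$ and $F_j$ meet cleanly in $X$ with excess bundle $L_k$, so $F_i\cdot F_j=1$. Consequently all three $F_i$ are dual to the same generator $y$ of $H^4(M)$, and $y^2[M]=1$. Put $a=x[X]$. Then $x^2y[M]=x^2[F_1]=a^2$, so $x^2=a^2y$. We must show that $a=\pm1$.

Let $u_i\in H^4_T(M)$ be the equivariant Poincar\'e dual of $F_i$. Let $e_i\in H^2_T(X)$ be the equivariant Euler class of $L_i$, so that $u_i|_X=e_je_k$. Let $w_i\in H^2(BT)$ be the weight of $L_i$ at a point $z\in X^T$. The class $e_j-e_i$ vanishes in $H^2(X)$, so it comes from $H^2(BT)$ and equals $w_j-w_i$.

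Since $H^*(M)$ is free and concentrated in even degrees, the Borel spectral sequence collapses. So $x$ lifts to some $\xi\in H^2_T(M)$. As $u_i-u_j$ vanishes in $H^4(M)$, it has the form $\alpha\xi+\beta$ with $\alpha\in H^2(BT)$ and $\beta\in H^4(BT)$. Integration over $X$ gives
\[
w_j-w_i=\int_X e_k(e_j-e_i)=\int_X(u_i-u_j)=a\,\alpha .
\]
Thus the characters $w_1,w_2,w_3$ of $T$ are congruent modulo $a$.

Suppose that a prime $\ell$ divides $a$, and choose $t\in T$ of order $\ell$ in the kernel of $w_1$. Then $t$ also lies in the kernels of $w_2$ and $w_3$. So $M^t$ has dimension $6$ at $z$, contrary to our assumption. Hence $a=\pm1$.
\end{proof}

\end{document}
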